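\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

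\title{The range of the $\alpha$-invariant and optimality of Tian's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each dimension $n\ge 2$ the $\alpha$-invariants of K-unstable $\bQ$-Fano varieties are exactly the rational numbers in $(0,\frac{n}{n+1})$. In particular, Tian's criterion for K-semistability is optimal, which answers a question of Liu and Zhuang. We also find all values $\alpha\le 1$ taken by K-semistable $\bQ$-Fano varieties, and the closure of the set of pairs $(\alpha,\delta)$ taken by K-unstable ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The $\alpha$-invariant of a Fano variety measures the worst singularities of its anticanonical $\bQ$-divisors. Tian \cite{Tia87} showed that an $n$-dimensional Fano manifold with $\alpha>\frac{n}{n+1}$ is K\"ahler--Einstein, and this was extended to orbifolds in \cite{DK01}. On the algebraic side, a $\bQ$-Fano variety with $\alpha\ge\frac{n}{n+1}$ is K-semistable \cite{OS12}, and a K-semistable one has $\alpha\ge\frac1{n+1}$ \cite{FO18}.

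It is a basic problem whether the constant $\frac{n}{n+1}$ can be lowered. For manifolds of dimension at least two, $\alpha=\frac{n}{n+1}$ still implies K-stability \cite{Fuj19b}. In large dimensions, Liu and Zhuang \cite{LZ22} constructed $\bQ$-Fano varieties with $\alpha=\frac{n}{n+1}$ that are not K-polystable, and K-unstable ones with $\alpha=\frac{n-1}{n}$. They asked whether a K-unstable $\bQ$-Fano variety can satisfy $\frac{n-1}{n}<\alpha<\frac{n}{n+1}$. Our first result answers this in all dimensions, and shows that every conceivable value occurs.

\begin{theorem}[=Theorem \ref{thm:unstable}]\label{A}
Let $n\ge 2$ and $a\in\bR$. The following are equivalent:
\begin{enumerate}
\item $a=\alpha(X)$ for some K-unstable $\bQ$-Fano variety $X$ of dimension $n$.
\item $a$ is rational and $0<a<\frac{n}{n+1}$.
\end{enumerate}
\end{theorem}

Klt surfaces have quotient singularities, so for $n=2$ the constant $\frac23$ cannot be lowered even for orbifolds.

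Birkar \cite{Bir21} proved that $\alpha(X)$ is rational whenever it is at most $1$. Our second result says that in this range his theorem and the bound of \cite{FO18} are the only restrictions on K-semistable varieties.

\begin{theorem}[=Theorem \ref{thm:stable}]\label{B}
Let $n\ge2$ and $a\le 1$. The following are equivalent:
\begin{enumerate}
\item $a=\alpha(X)$ for some K-semistable $\bQ$-Fano variety $X$ of dimension $n$.
\item $a$ is rational and $a\ge\frac1{n+1}$.
\end{enumerate}
One can take $X$ to be K-polystable, and K-stable if $a>\frac12$.
\end{theorem}

The values $a\le\frac12$, which are related to the gap problem of \cite{Jia17,LZ22}, come from an elementary toric computation for which we claim no novelty. The values $\frac12<a<1$ cannot come from toric varieties.

The criteria of \cite{OS12,FO18} are special cases of the inequalities $\frac{n+1}{n}\alpha\le\delta\le(n+1)\alpha$ of Blum and Jonsson \cite{BJ20}. For K-unstable varieties we show that there are no further inequalities.

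\begin{theorem}[=Theorem \ref{thm:joint}]\label{C}
Let $n\ge2$. The closure of the set of pairs $(\alpha(X),\delta(X))$, where $X$ is a K-unstable $\bQ$-Fano variety of dimension $n$, is the triangle
\[
\Bigl\{(a,c)\in\bR^2 \Bigm| 0\le c\le1,\ \tfrac{1}{n+1}\,c\le a\le\tfrac{n}{n+1}\,c\Bigr\}.
\]
\end{theorem}

The usual difficulty in constructing such examples is to bound $\alpha$ from below. We get the bound from the boundedness of complements \cite{Bir19}. The divisors that matter for $\alpha$ and for K-stability are lc places of $N$-complements, where $N$ depends only on $n$ \cite{BLX22}. We fix one affine variety in each dimension and compactify it in infinitely many ways, so that $|-NK_X|$ has only one member. All invariants are then read off from a plane polygon, and a single divisor turns out to control them.

Section \ref{sec:prelim} collects the results that we quote. The varieties are constructed and their invariants are computed in Section \ref{sec:construction}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:values}, and Theorem \ref{C} in Section \ref{sec:joint}.

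\section{Notation and preliminaries}\label{sec:prelim}

The ground field is $\bC$, and our terminology for singularities is that of \cite{KM98}. A \emph{$\bQ$-Fano variety} is a projective klt variety $X$ such that $-K_X$ is ample. Throughout, $n=\dim X\ge2$.

\subsection{Valuative invariants}

For a prime divisor $F$ over a $\bQ$-Fano variety $X$, we write $A(F)$ for its log discrepancy and set
\[
T(F)=\sup\{x\mid\vol(-K_X-xF)>0\},\qquad
S(F)=\frac{1}{(-K_X)^n}\int_0^\infty\vol(-K_X-xF)\,\rd x .
\]
By \cite{BJ20} we have
\[
\alpha(X):=\inf_{0\le D\sim_\bQ-K_X}\lct(X;D)=\inf_F\frac{A(F)}{T(F)},\qquad
\delta(X)=\inf_F\frac{A(F)}{S(F)} .
\]
We call $F$ \emph{special} if it is induced by a non-trivial special test configuration. We call $X$ \emph{K-unstable} if it is not K-semistable.

\begin{theorem}\label{thm:known}
Let $X$ be a $\bQ$-Fano variety of dimension $n$.
\begin{enumerate}
\item {\rm(\cite{FO18,BJ20})} $X$ is K-semistable if and only if $\delta(X)\ge1$.
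\item {\rm(\cite{LX14,Fuj19a,Li17})} $X$ is K-stable if and only if $A(F)>S(F)$ for all special divisors $F$.
\item {\rm(\cite[Theorem A]{BJ20})} $0<\frac{n+1}{n}\alpha(X)\le\delta(X)\le(n+1)\alpha(X)$.
\item {\rm(\cite[Theorem 1.7]{Bir21})} If $\alpha(X)\le1$, then $\alpha(X)$ is rational.
\end{enumerate}
\end{theorem}

\subsection{Complements}

A \emph{$\bQ$-complement} of $X$ is an effective $\bQ$-divisor $\Gamma\sim_\bQ-K_X$ such that $(X,\Gamma)$ is lc. It is an \emph{$N$-complement} if $N\Gamma\in|-NK_X|$. Its \emph{lc places} are the divisors over $X$ of log discrepancy zero with respect to $(X,\Gamma)$.

The next theorem is a consequence of \cite{Bir19} due to Blum, Liu and Xu. For divisors with $A-S$ small over a K-semistable variety, the reduction to bounded complements was found independently in \cite[Section 3]{ZZ21}.

\begin{theorem}[{\cite[Section 3 and Theorem A.2]{BLX22}}]\label{thm:complement}
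There is a positive integer $N$, depending only on $n$, such that for every $\bQ$-Fano variety $X$ of dimension $n$:
\begin{enumerate}
\item Every lc place of a $\bQ$-complement is an lc place of an $N$-complement.
\item Every special divisor is an lc place of an $N$-complement.
\item If $\delta(X)\le1$, then $\delta(X)$ is the infimum of $A(F)/S(F)$ over the lc places $F$ of $N$-complements.
\end{enumerate}
\end{theorem}

Any multiple of $N$ has the same properties. We fix an even $N$ for the rest of the paper.

\subsection{Toric varieties}\label{ss:toric}

Let $L$ be a lattice of rank $n$, and let $\Pi\subset L_\bR^\vee$ be a convex body with $0$ in its interior and barycenter $\bar u$. For $\xi\in L_\bR\setminus\{0\}$ put
\[
A_\Pi(\xi)=-\min_{u\in\Pi}\langle u,\xi\rangle,\qquad
T_\Pi(\xi)=A_\Pi(\xi)+A_\Pi(-\xi),\qquad
S_\Pi(\xi)=A_\Pi(\xi)+\langle\bar u,\xi\rangle .
\]
Set $\alpha(\Pi)=\min A_\Pi/T_\Pi$ and $\delta(\Pi)=\min A_\Pi/S_\Pi$. These two numbers do not change when $\Pi$ is dilated, and they are continuous for the Hausdorff metric.

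Let $Q\subset L_\bR$ be a polytope with $0$ in its interior whose vertices are primitive lattice vectors. Its face fan defines a toric $\bQ$-Fano variety $X_Q$, with anticanonical polytope
\[
\Pi=\{u\mid\langle u,\xi\rangle\ge-1\text{ for all }\xi\in Q\}.
\]
We have $\alpha(X_Q)=\alpha(\Pi)$ and $\delta(X_Q)=\delta(\Pi)$ by \cite[Section 7]{BJ20}. If $\bar u=0$, then $X_Q$ is K-polystable \cite{BB13,Ber16}.

\section{Fano varieties with a unique bounded complement}\label{sec:construction}

In this section we construct a family of $\bQ$-Fano varieties depending on three integers. We start from an affine log Calabi--Yau variety and compactify it using a polygon and a basis adapted to all lc places. This way of compactifying is familiar from the theory of cluster varieties \cite{GHKK18}. We prove what we need directly.

\subsection{An affine variety and its lc places}

In $\bC[x]=\bC[x_1,\dots,x_n]$ and its fraction field $\bC(x)$, put
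\[
f=x_1^n+\dots+x_n^n,\qquad g=x_1\cdots x_n,\qquad z=\frac{1-g}{f}.
\]
If $n\ge3$, let $G=\mu_n$ act on $\bA^n$ by scalars. If $n=2$, let $G$ be the cyclic group of order $4$ generated by $\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$. In both cases $G$ contains the scalars $\mu_n$, acts freely on $\bA^n\setminus\{0\}$, fixes $g$, and preserves $f$ and $z$ up to sign. It also permutes the irreducible factors of $f$ transitively, which is the reason for the choice when $n=2$. Define
\[
\cA=\bC[x,z]^G,\qquad U=\Spec\cA,\qquad K=\bC(x)^G,\qquad
\omega=\frac{\rd x_1\wedge\dots\wedge\rd x_n}{f}.
\]
The function field of $U$ is $K$.

\begin{lemma}\label{lem:U}
The variety $U$ is smooth, and $\omega^{\otimes2}$ descends to a nowhere vanishing bicanonical form on $U$.
\end{lemma}

\begin{proof}
The variety $\widetilde U=\Spec\bC[x,z]$ is the hypersurface $zf+g=1$ in $\bA^{n+1}$. It is smooth, since $\sum_i x_i\partial_{x_i}(zf+g)=n$ on it. Up to sign, $\omega$ is its Poincar\'e residue form, so $\omega$ has no zeros or poles on $\widetilde U$. The group $G$ preserves $\omega$ up to sign. It acts freely on $\widetilde U$ because $x\ne0$ there.
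\end{proof}

For a prime divisor $F$ on a normal variety with function field $K$ or $\bC(x)$, write
\[
A_\omega(F)=1+\tfrac12\ord_F(\omega^{\otimes2}).
\]
Fix an irreducible component $W$ of $(f=0)$. For $(e,b)\in\bR\times\bR_{\ge0}$ we define a valuation $v_{e,b}$ of $\bC(x)$ by
\[
v_{e,b}(h)=\min_{h_l\ne0}\Bigl(\frac{e\,l}{n}+b\cdot\ord_W(h_l)\Bigr),
\]
where $h=\sum_lh_l\in\bC[x]$ and $h_l$ is homogeneous of degree $l$. Its restriction to $K$ is denoted by the same symbol.

\begin{lemma}\label{lem:places}
Let $F$ be a prime divisor on a normal variety with function field $K$. Then $A_\omega(F)\ge0$. The valuations $\ord_F$ with $A_\omega(F)=0$ are exactly the $v_{e,b}$ with $e,b$ coprime integers and $b\ge0$.
\end{lemma}

\begin{proof}
Blow up $\bP^n\supset\bA^n$ at the origin. Let $E_0$ be the exceptional divisor, $E_\infty$ the hyperplane at infinity, and $C$ the strict transform of the closure of $(f=0)$. The divisor of $\omega$ is $-(E_0+C+E_\infty)$. It has simple normal crossings, and its strata of codimension two are the components of $E_0\cap C$ and $E_\infty\cap C$. Hence $A_\omega\ge0$ on $\bC(x)$, with equality precisely for the divisorial valuations that are monomial along these strata. Up to scaling and the action of $G$, these are the $v_{e,b}$ with $(e,b)\ne(0,0)$ integral. The sign of $e$ decides between $E_0$ and $E_\infty$.

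Under the finite extension $K\subset\bC(x)$, the number $A_\omega$ is multiplied by the ramification index. So it only remains to check that $v_{e,b}$ has value group $e\bZ+b\bZ$ on $K$. The values lie in this group because homogeneous invariant polynomials have degree divisible by $n$. The invariants $g$ and $x_1^nf$ have values $e$ and $2e+b$, which generate it.
\end{proof}

On the half-plane $\{(t,d)\in\bR^2\mid d\ge0\}$ we define piecewise linear functions
\[
w_{e,b}(t,d)=
\begin{cases}
e\,t+b(t-d)&\text{if }e\ge0,\\
e\max(t,d)+b(t-d)&\text{if }e\le0.
\end{cases}
\]
Since $b,d\ge0$, they satisfy the following inequality, which is the key point of the construction:
\begin{equation}\label{eq:dominate}
w_{e,b}(t,d)\le\lambda\,t,\qquad\text{where }\lambda=b+\max(e,0)\ge0 .
\end{equation}

\begin{lemma}\label{lem:basis}
There is a decomposition of vector spaces $\cA=\bigoplus_{(t,d)\in\bZ\times\bZ_{\ge0}}\cA_{t,d}$ with the following properties.
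\begin{enumerate}
\item If $h=\sum h_{t,d}\neq 0$ with $h_{t,d}\in\cA_{t,d}$, then for all $(e,b)\in\bR\times\bR_{\ge0}$,
\[
v_{e,b}(h)=\min\{w_{e,b}(t,d)\mid h_{t,d}\ne0\}.
\]
\item For $d\ge1$, the dimension of $\cA_{t,d}$ is positive, independent of $t$, and a polynomial in $d$ of degree $n-2$. Moreover $\dim\cA_{t,0}\le1$, with equality for even $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_l$ be a $G$-stable complement of $f\cdot\bC[x]_{l-n}$ in $\bC[x]_l$, and let $M=\bigoplus_lM_l$. Put $\theta_i=f^i$ for $i\ge0$ and $\theta_i=z^{-i}$ for $i<0$. We define
\[
\cA_{t,d}=(M_{nd}\cdot\theta_{t-d})^G .
\]
We have $\bC[x]=\sum_{i\ge0}Mf^i$. Since $fz=1-g$, we also have $\bC[x]z^i\subset Mz^i+\bC[x]z^{i-1}$ for $i\ge1$. Thus the $G$-stable spaces $M_l\theta_i$ span $\bC[x,z]$. They have no invariants unless $n$ divides $l$, so the $\cA_{t,d}$ span $\cA$.

Let $\varphi\,\theta_{t-d}$ be a nonzero element of $\cA_{t,d}$. Then $\varphi$ is semi-invariant and not divisible by $f$. As $f$ is reduced and $G$ is transitive on its factors, $\ord_W(\varphi)=0$. Hence
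\[
v_{e,b}(\varphi)=ed,\qquad v_{e,b}(f)=e+b,\qquad v_{e,b}(z)=\min(0,e)-e-b,
\]
which gives $v_{e,b}(\varphi\,\theta_{t-d})=w_{e,b}(t,d)$. If $e$ and $b$ are linearly independent over $\bQ$, then $w_{e,b}$ is injective on $\bZ\times\bZ_{\ge0}$. So the sum is direct, and (1) holds for such $(e,b)$. Both sides of (1) are continuous in $(e,b)$, so it holds in general.

If $n\ge3$, then $\dim\cA_{t,d}=\dim(\bC[x]/(f))_{nd}$, which gives (2). If $n=2$ and $d\ge1$, then $(\bC[x]/(f))_{2d}$ has the basis $g^d,\ x_1^2g^{d-1}$. The generator of $G$ acts on these by $1$ and $-1$, and on $\theta_i$ by $(-1)^i$. Thus $\dim\cA_{t,d}=1$. The case $d=0$ is clear.
\end{proof}

\subsection{Compactifications}

\begin{definition}\label{def:X}
Let $p,q,k$ be positive integers with $k\le p+q+1$ and $\gcd(k,q)=1$. Put
\[
v_1=v_{-(p+1),\,1},\qquad v_2=v_{q-k,\,\min(k,q)},
\]
and for $m\in\bZ$ let
\[
R_m=\{h\in\cA\mid v_1(h)\ge-m,\ v_2(h)\ge-m\}.
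\]
With a new variable $s$, we set $R=\bigoplus_mR_ms^m$ and $X_{p,q,k}=\Proj R$.
\end{definition}

Both $v_1$ and $v_2$ are given by coprime pairs of integers. Let $w_1,w_2$ be the corresponding functions $w_{e,b}$, and let $P$ be the region $\{d\ge0,\ w_1\ge-1,\ w_2\ge-1\}$. We claim that
\begin{equation}\label{eq:P}
P=\{(t,d)\mid d\ge0,\quad pt+d\le1,\quad(p+2)d-t\le1,\quad kd-qt\le1\}.
\end{equation}
Indeed, $-w_1=\max\bigl(pt+d,\,(p+2)d-t\bigr)$. We have $-w_2=kd-qt$ unless $k>q$ and $t>d$. In that case
\[
kd-qt\le-w_2=(k-q)t-q(t-d)\le(p+1)t-(t-d)=pt+d,
\]
so the conditions $w_2\ge-1$ and $kd-qt\le1$ both follow from $pt+d\le1$. This proves the claim. From \eqref{eq:P} we see that
\begin{equation}\label{eq:box}
P\subset\Bigl[-\frac1q,\frac1p\Bigr]\times\Bigl[0,\frac1{p+1}\Bigr],\qquad
\Bigl(-\frac1q,0\Bigr)\in P,\qquad\Bigl(\frac1p,0\Bigr)\in P .
\end{equation}
As $P$ is bounded, Lemma \ref{lem:basis} gives $R_0=\bC$, hence $R_m=0$ for $m<0$, and
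\begin{equation}\label{eq:Rm}
R_m=\bigoplus_{(t,d)\in mP\cap\bZ^2}\cA_{t,d}\qquad(m\ge0).
\end{equation}

\begin{proposition}\label{prop:fano}
$X=X_{p,q,k}$ is a $\bQ$-Fano variety containing $U$ as an open subset. The complement $B=X\setminus U$ is a divisor, and with its reduced structure it satisfies:
\begin{enumerate}
\item $H^0(X,mB)=R_m$ for all $m\ge0$.
\item $2(K_X+B)\sim0$ and $(X,B)$ is lc.
\item The lc places of $(X,B)$ are the $v_{e,b}$ with $e,b$ coprime integers and $b\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $R$ is finitely generated. Consider a polynomial ring $\bC[x,Y,Z,s]$, where $G$ acts on $Y,Z$ as it does on $f,z$, together with the substitution $Y\mapsto f$, $Z\mapsto z$. For $j=1,2$, give $x_i,Y,Z,s$ the weights $v_j(x_i),v_j(f),v_j(z),1$. By Gordan's lemma, the monomials with both weights nonnegative span a finitely generated algebra. Its $G$-invariant subalgebra is finitely generated and maps into $R$. The map is onto by \eqref{eq:Rm} and the definition of $\cA_{t,d}$.

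Extend $v_j$ to $K(s)$ by $\tilde v_j(\sum h_ms^m)=\min_m(v_j(h_m)+m)$. Then $R$ is the intersection of $\cA[s,s^{-1}]$ with the valuation rings of $\tilde v_1$ and $\tilde v_2$. So $X$ is a normal projective variety, and its open subset $(s\ne0)$ is $\Spec\cA=U$.

Let $\fp_j\subset R$ be the prime ideal $(\tilde v_j>0)$. The $\tilde v_j$ take integer values and $\tilde v_j(s)=1$, so $sR=\fp_1\cap\fp_2$. Each component of $B$ is therefore a divisor $B_j$ defined by some $\fp_j$ of height one. The discrete valuation ring $R_{\fp_j}$ is dominated by the valuation ring of $\tilde v_j$, so the two are equal. Since $v_j$ has value group $\bZ$ on $K$, we get $\ord_{B_j}=v_j$.

Let $m$ be sufficiently divisible. Then $\cO_X(m)$ is very ample, with space of sections $R_ms^m$. At the generic point of $B_j$ it is generated by some $hs^m\notin\fp_j$, so $s^m$ vanishes along $B_j$ to order $-v_j(h)=m$. Thus $mB$ is very ample and $H^0(X,mB)=R_m$. Membership in either side can be tested after raising a function to a power, so (1) holds for all $m$.

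By Lemmas \ref{lem:U} and \ref{lem:places}, the divisor of $\omega^{\otimes2}$ on $X$ is $-2B$. Hence $-K_X\sim_\bQ B$ is ample and $A_\omega$ is the log discrepancy function of $(X,B)$. Now (2) and (3) follow from Lemma \ref{lem:places}. Finally, $A(F)=A_\omega(F)+\ord_F(B)$ for any divisor $F$ over $X$. The first term is positive if the center of $F$ meets the smooth variety $U$, and the second term is positive otherwise. So $X$ is klt.
\end{proof}

\subsection{Computation of the invariants}

Let $\mu$ be the probability measure on $P$ whose density is proportional to $d^{\,n-2}$.

\begin{lemma}\label{lem:AST}
Let $F$ be an lc place of $(X,B)$, with $\ord_F=v_{e,b}$, and let $w=w_{e,b}$. Then
\[
A(F)=\max_P(-w),\qquad T(F)=A(F)+\max_Pw,\qquad S(F)=A(F)+\int_Pw\,\rd\mu .
\]
\end{lemma}

\begin{proof}
We have $A(F)=\ord_F(B)$. So $h\in R_m$, viewed as a section of $mB$, vanishes along $F$ to order $v_{e,b}(h)+mA(F)$. By Lemma \ref{lem:basis}(1) and \eqref{eq:Rm}, the vanishing orders on $H^0(X,mB)$, divided by $m$, are the numbers
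\[
A(F)+w(t/m,d/m),\qquad(t,d)\in mP\cap\bZ^2,
\]
with multiplicities $\dim\cA_{t,d}$. For sufficiently divisible $m$ the smallest of them is $0$, as $|mB|$ is base point free. The largest converges to $T(F)$ and their average converges to $S(F)$. The formulas now follow from Lemma \ref{lem:basis}(2).
\end{proof}

Let $E$ be the lc place with $\ord_E=v_{1,0}$, so that $w_{1,0}=t$. Put $\bar t=\int_Pt\,\rd\mu$. By \eqref{eq:box},
\begin{equation}\label{eq:E}
A(E)=\frac1q,\qquad T(E)=\frac1q+\frac1p,\qquad S(E)=\frac1q+\bar t .
\end{equation}

\begin{theorem}\label{thm:main}
Assume that $p,q>N$, and let $X=X_{p,q,k}$.
\begin{enumerate}
\item $\alpha(X)=A(E)/T(E)=\frac{p}{p+q}$.
\item If $A(E)>S(E)$, then $X$ is K-stable.
\item If $A(E)\le S(E)$, then $\delta(X)=A(E)/S(E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:box}, the origin is the only lattice point of $NP$, so $R_N=\bC$. As $N$ is even, Proposition \ref{prop:fano} shows that $|-NK_X|=\{NB\}$. Thus $B$ is the only $N$-complement of $X$.

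Let $F$ be an lc place of $B$, and let $w$ and $\lambda$ be as in \eqref{eq:dominate}. By Lemma \ref{lem:AST} and \eqref{eq:box},
\begin{equation}\label{eq:compare}
A(F)\ge\frac\lambda q,\qquad T(F)-A(F)\le\frac\lambda p,\qquad S(F)-A(F)\le\lambda\,\bar t .
\end{equation}

(1) The first two inequalities give $T(F)\le(1+\frac qp)A(F)$ for all lc places $F$ of $B$. Let $0\le D\sim_\bQ-K_X$ and suppose that $c=\lct(X;D)<1$. Let $F$ be a divisor computing $c$, and let $H\in|-mK_X|$ be general, with $m$ sufficiently divisible. Then $cD+\frac{1-c}{m}H$ is a $\bQ$-complement, and $F$ is one of its lc places. By Theorem \ref{thm:complement}(1), $F$ is an lc place of $B$. Therefore
\[
c=\frac{A(F)}{\ord_F(D)}\ge\frac{A(F)}{T(F)}\ge\frac p{p+q}.
\]
So $\alpha(X)\ge\frac p{p+q}$, and \eqref{eq:E} gives equality.

(2) Here $\bar t<0$. By Theorems \ref{thm:known}(2) and \ref{thm:complement}(2), it is enough to check that $S(F)<A(F)$ for the lc places $F$ of $B$. If $\lambda>0$, this follows from \eqref{eq:compare}. If $\lambda=0$, then $(e,b)=(-1,0)$. In this case $w=-\max(t,d)$ is negative on the interior of $P$, and we conclude by Lemma \ref{lem:AST}.

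(3) Here $\bar t\ge0$ and $\delta(X)\le1$. By \eqref{eq:compare}, every lc place $F$ of $B$ satisfies $S(F)\le(1+q\bar t)A(F)$, and equality holds for $E$. Now apply Theorem \ref{thm:complement}(3).
\end{proof}

\section{Values of the $\alpha$-invariant}\label{sec:values}

The $\alpha$-invariant in Theorem \ref{thm:main} does not depend on $k$. We use this parameter to adjust $S(E)$.

\begin{proposition}\label{prop:sequence}
Let $a\in(0,1)$ be rational and let $\sigma\in[\frac12,\frac n{n+1}]$. There is a sequence of varieties $X_j$ as in Theorem \ref{thm:main}, with distinguished divisors $E_j$, such that
\[
\alpha(X_j)=a\quad\text{for all }j,\qquad\lim_{j\to\infty}\frac{A(E_j)}{S(E_j)}=\frac a\sigma .
\]
\end{proposition}

\begin{proof}
Write $a=\frac{p_0}{p_0+q_0}$ with positive integers $p_0,q_0$. For $\kappa\in[0,p_0+q_0]$ consider the polygon
\[
P_\kappa=\Bigl\{(t,d)\Bigm|0\le d\le\frac1{p_0},\quad\frac{\kappa d-1}{q_0}\le t\le\frac1{p_0}\Bigr\}.
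\]
Let $\bar t(\kappa)$ be the mean of $t$ on $P_\kappa$ for the density $d^{\,n-2}$, and put
\[
\sigma(\kappa)=\frac{1/q_0+\bar t(\kappa)}{1/q_0+1/p_0}.
\]
This is a continuous function of $\kappa$. Since $P_0$ is a rectangle, $\sigma(0)=\frac12$. The polygon $P_{p_0+q_0}$ is the triangle with vertices $(-\frac1{q_0},0)$, $(\frac1{p_0},0)$ and $(\frac1{p_0},\frac1{p_0})$. On it, $d$ is proportional to the third barycentric coordinate, so the three barycentric coordinates have means $\frac1{n+1},\frac1{n+1},\frac{n-1}{n+1}$. This gives $\sigma(p_0+q_0)=\frac n{n+1}$. Hence we can choose $\kappa$ with $\sigma(\kappa)=\sigma$.

For $2^j>N$, let $p=2^jp_0$ and $q=2^jq_0$. Let $k$ be the largest integer with $k\equiv1\pmod{2q_0}$ and $k\le2^j\kappa+1$. Then $1\le k\le p+q+1$, $\gcd(k,q)=1$, and $k/2^j\to\kappa$. Put $X_j=X_{p,q,k}$. By Theorem \ref{thm:main}(1), $\alpha(X_j)=A(E_j)/T(E_j)=a$.

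By \eqref{eq:box} and \eqref{eq:P}, the dilated polygons $2^jP$ stay in a fixed bounded set, and their indicator functions converge almost everywhere to that of $P_\kappa$. So $2^j\,\bar t\to\bar t(\kappa)$, and \eqref{eq:E} gives $S(E_j)/T(E_j)\to\sigma$.
\end{proof}

\begin{theorem}\label{thm:unstable}
The $\alpha$-invariants of K-unstable $\bQ$-Fano varieties of dimension $n$ are exactly the rational numbers in $(0,\frac n{n+1})$.
\end{theorem}

\begin{proof}
If $X$ is K-unstable, then $0<\alpha(X)\le\frac n{n+1}\delta(X)<\frac n{n+1}$ and $\alpha(X)\in\bQ$ by Theorem \ref{thm:known}. Conversely, let $a\in(0,\frac n{n+1})$ be rational, and apply Proposition \ref{prop:sequence} with $\sigma=\frac n{n+1}$. For large $j$ we have $A(E_j)<S(E_j)$, so $X_j$ is K-unstable.
\end{proof}

For the K-semistable case we also need toric examples.

\begin{lemma}\label{lem:toric}
For each rational $a\in[\frac1{n+1},\frac12]$ there is a toric $\bQ$-Fano variety $X_Q$ of dimension $n$ with $\alpha(X_Q)=a$ whose anticanonical polytope has barycenter $0$.
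\end{lemma}

\begin{proof}
Write $a=\frac1{1+r}$ with $r\in[1,n]$, and put $y=\frac{r-1}{n-1}\in[0,1]$. Let $L\subset\bZ^{n+1}$ be the lattice of vectors with coordinate sum zero, and let
\[
\xi=(1,y,\dots,y,-r)\in L_\bQ .
\]
Let $Q_0$ be the convex hull of the permutations of $\xi$. Let $Q$ be the dilate of $Q_0$ whose vertices are primitive in $L$. The symmetric group acts irreducibly on $L_\bR$ and preserves $Q$. So $0$ is interior to $Q$, and the anticanonical polytope $\Pi$ has barycenter $0$.

The function $A_\Pi$ is the gauge function of $Q$. Hence $\alpha(\Pi)=\frac1{1+r'}$, where $r'$ is the least number with $-Q\subset r'Q$, or equivalently with $-\xi\in r'Q_0$. All coordinates of points of $Q_0$ are at most $1$, so $r'\ge r$. For $1\le i\le n$, the sum of the $i$ largest coordinates of $-\xi$ is $r-(i-1)y$. This is at most $r(1+(i-1)y)$, the corresponding sum for $r\xi$. By Rado's theorem on majorization \cite{Rad52}, $-\xi\in rQ_0$. Thus $r'=r$.
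\end{proof}

\begin{theorem}\label{thm:stable}
The $\alpha$-invariants not exceeding $1$ of K-semistable $\bQ$-Fano varieties of dimension $n$ are exactly the rational numbers in $[\frac1{n+1},1]$. Each of them is attained by a K-polystable variety, which can be chosen K-stable if the number exceeds $\frac12$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, no other value occurs. Let $a\in[\frac1{n+1},1]$ be rational. If $a\le\frac12$, the variety of Lemma \ref{lem:toric} is K-polystable. If $\frac12<a<1$, apply Proposition \ref{prop:sequence} with $\sigma=\frac12$. For large $j$ we have $A(E_j)>S(E_j)$, so $X_j$ is K-stable by Theorem \ref{thm:main}(2).

The value $a=1$ is attained by a general del Pezzo surface of degree one \cite{Che08}, and for $n\ge3$ by a general double cover of $\bP^n$ branched in degree $2n$ \cite{Puk05}. These are K-stable by Theorem \ref{thm:known}(2) and (3).
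\end{proof}

\section{The joint range of $\alpha$ and $\delta$}\label{sec:joint}

We now let $\sigma$ vary as well.

\begin{theorem}\label{thm:joint}
The pairs $(\alpha(X),\delta(X))$, for K-unstable $\bQ$-Fano varieties $X$ of dimension $n$, form a dense subset of the triangle
\[
\Bigl\{(a,c)\Bigm|0\le c\le1,\ \tfrac1{n+1}\,c\le a\le\tfrac n{n+1}\,c\Bigr\}.
\]
\end{theorem}

\begin{proof}
The pairs lie in the triangle by Theorem \ref{thm:known}. It is enough to approximate $(\sigma c,c)$ for rational $c\in(0,1)$ and rational $\sigma\in[\frac1{n+1},\frac n{n+1}]$. If $\sigma\ge\frac12$, this follows from Proposition \ref{prop:sequence} with $a=\sigma c$ and from Theorem \ref{thm:main}(3).

Suppose that $\sigma\le\frac12$. By Lemma \ref{lem:toric} there is a polytope $\Pi$ with barycenter $0$ and $\alpha(\Pi)=\sigma$. Choose $\xi_0$ with $A_\Pi(\xi_0)=\sigma T_\Pi(\xi_0)$, and a point $u_0\in\Pi$ at which $\langle\cdot,\xi_0\rangle$ is minimal. Put $\Pi'=\Pi-(1-c)u_0$. Then $T_{\Pi'}=T_\Pi$ and $S_{\Pi'}=S_\Pi=A_\Pi$, while
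\[
A_{\Pi'}(\xi)=A_\Pi(\xi)+(1-c)\langle u_0,\xi\rangle\ge c\,A_\Pi(\xi),
\]
with equality at $\xi_0$. Thus $0$ is interior to $\Pi'$, and $(\alpha(\Pi'),\delta(\Pi'))=(\sigma c,c)$.

Write $\Pi'=\{u\mid\langle u,\xi_i\rangle\ge-1,\ 1\le i\le l\}$ with $\xi_i\neq0$. There are primitive vectors $\xi_{i,m}\in L$ with $\xi_{i,m}/m\to\xi_i$ as $m\to\infty$. To see this, take a basis of $L$ in which the first coordinate of $\xi_i$ is positive. Round the first coordinate of $m\xi_i$ to a nearest prime $\ell$, the second to a nearest integer not divisible by $\ell$, and the others to nearest integers. The error is $o(m)$ by the prime number theorem.

Let $Q_m$ be the convex hull of the $\xi_{i,m}$. For large $m$ it defines a toric $\bQ$-Fano variety, and the anticanonical polytopes, dilated by $m$, converge to $\Pi'$. By Section \ref{ss:toric}, $(\alpha(X_{Q_m}),\delta(X_{Q_m}))\to(\sigma c,c)$.
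\end{proof}

\begin{corollary}\label{cor:gap}
The $\delta$-invariants of $\bQ$-Fano varieties of dimension $n$ accumulate at every point of $[0,\frac{n+1}n]$. In particular, there is no gap for $\delta$ on either side of $1$.
\end{corollary}

\begin{proof}
Let $a\in(0,1)$ be rational, and apply Proposition \ref{prop:sequence} with $\sigma=\frac n{n+1}$. Then
\[
\frac{n+1}n\,a\le\delta(X_j)\le\frac{A(E_j)}{S(E_j)}\longrightarrow\frac{n+1}n\,a .\qedhere
\]
\end{proof}

\begin{remark}
The varieties $X_j$ of Proposition \ref{prop:sequence} become arbitrarily singular, since $A(E_j)\to0$. Our results therefore do not decide the best constant in Tian's criterion for Fano manifolds.
\end{remark}

Our construction makes $S(E)$ as close to $A(E)$ as we like, but it does not force equality. So it leaves the following question open.

\begin{question}
Is every rational number in $(\frac12,\frac n{n+1})$ the $\alpha$-invariant of an $n$-dimensional $\bQ$-Fano variety that is K-semistable but not K-stable?
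\end{question}

\begin{thebibliography}{GHKK18}

\bibitem[Ber16]{Ber16} R. J. Berman, \emph{K-polystability of $\bQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016).

\bibitem[BB13]{BB13} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013).

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

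\bibitem[Che08]{Che08} I. Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[DK01]{DK01} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{34} (2001).

\bibitem[Fuj19a]{Fuj19a} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[Fuj19b]{Fuj19b} K. Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[GHKK18]{GHKK18} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

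\bibitem[Jia17]{Jia17} C. Jiang, \emph{K-semistable Fano manifolds with the smallest alpha invariant}, Internat. J. Math. \textbf{28} (2017).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[LX14]{LX14} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. \textbf{180} (2014).

\bibitem[LZ22]{LZ22} Y. Liu and Z. Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. \textbf{245} (2022).

\bibitem[OS12]{OS12} Y. Odaka and Y. Sano, \emph{Alpha invariant and K-stability of $\bQ$-Fano varieties}, Adv. Math. \textbf{229} (2012).

\bibitem[Puk05]{Puk05} A. V. Pukhlikov, \emph{Birational geometry of Fano direct products}, Izv. Math. \textbf{69} (2005).

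\bibitem[Rad52]{Rad52} R. Rado, \emph{An inequality}, J. London Math. Soc. \textbf{27} (1952).

\bibitem[Tia87]{Tia87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem[ZZ21]{ZZ21} C. Zhou and Z. Zhuang, \emph{Some criteria for uniform K-stability}, Math. Res. Lett. \textbf{28} (2021).

\end{thebibliography}

\end{document}
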